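\documentclass[11pt,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bN{\mathbb{N}}
\newcommand\bR{\mathbb{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\ep{\varepsilon}

\begin{document}

\title[Stochastic time fractional Burgers' equations: a short proof]
{A short proof of $L_p$-solvability and H\"older regularity for stochastic
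time fractional Burgers' equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of B.-S.~Han's theorem on global
existence, uniqueness and H\"older regularity for
$$
\partial_t^\alpha u=a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu+\bar b^iuu_{x^i}
+\partial_t^\beta\int_0^t\sigma(u)\,dW_s,\qquad u(0,\cdot)=u_0,
$$
with random coefficients and space-time white noise. One energy inequality
both solves the linear equation and excludes blow-up. No fundamental solution,
maximal regularity theorem or fractional Gr\"onwall inequality is used, and
$p$ need not be a power of $2$. For $\beta\le1/2$, the range of H\"older
exponents in the original statement can be too large. We prove the assertion
for every pair of exponents in that range for which it is true, and give a
counterexample for every other pair.
\end{abstract}

\maketitle

\section{Introduction}

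The subject of this note is the stochastic time fractional Burgers' equation
\begin{equation}\label{main}
\partial_t^\alpha u=Lu+\bar b^iuu_{x^i}+\partial_t^\beta\int_0^t\sigma(u)\,dW_s,
\quad t>0,\ x\in\bR^d;\qquad u(0,\cdot)=u_0.
\end{equation}
The time derivatives are of Caputo type, $W$ is a cylindrical Wiener process on
$L_2(\bR^d)$, and $Lu=a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu$ has random coefficients
that are only measurable in time. Fix a small $\kappa_0>0$ and put
$$
c_0:=\frac{(2\beta-1)_+}{\alpha}+\kappa_01_{\beta=1/2},\qquad
\rho_*:=\alpha-\beta+\frac12 .
$$
We assume throughout that
\begin{equation}\label{param}
0<\alpha<1,\qquad 0<\gamma<\Big(2-c_0-\frac d2\Big)\wedge1,\qquad
\frac{2+\alpha d}{\alpha\gamma}<p<\infty .
\end{equation}
In particular, $\alpha p>2$ and $0<\alpha(1-c_0/2)\le\rho_*$.

For $\alpha=\beta=d=1$, equations of this type were solved in
\cite{DDT,Gy,GN}. Mild solutions of fractional versions on bounded domains
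appear in \cite{ZW}, and one-dimensional Burgers-type equations with memory and
additive noise in \cite{KM,ZY}. The main theorem of Han
\cite[Theorem 3.5]{Han} states that \eqref{main} has a unique global solution in
the space $\cH^\gamma_{p,loc}$, and gives its H\"older exponents. We know of no
other proof than Han's. It obtains local solutions from the Sobolev space theory
of time fractional SPDEs \cite{KKL,KP}. It excludes blow-up by a chain inequality
for the powers $2^k$ and a fractional Gr\"onwall inequality. Its H\"older
estimates come from a long analysis of the fundamental solution and its
fractional derivatives.

The proof below needs none of these. Besides elementary analysis, it quotes only
the Burkholder--Davis--Gundy inequality, the stochastic Fubini theorem, and the
textbook properties of dyadic blocks listed in Lemma \ref{LP}.

We obtain existence and uniqueness as stated in \cite{Han}, with fewer
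restrictions on $p$. For $\beta>1/2$ we also obtain the H\"older assertion as
stated. For $\beta\le1/2$ that assertion needs a correction, since it can fail
even for $\partial_t^\alpha u=\Delta u$. We prove it under the additional
condition \eqref{extra}, and show that it is false whenever \eqref{extra} is
violated.

The argument rests on three observations.
\begin{enumerate}[(a)]
\item The operator $\partial_t^\alpha$ is a positive combination of backward
differences. In norms with the weight $e^{-\lambda t}$ it is therefore bounded
below by $\lambda^\alpha$, and this gives an energy inequality (Lemma
\ref{energy}). Applied to dyadic blocks, the inequality solves the linear
equation. Applied with a random $\lambda$, it excludes blow-up.
\item The initial datum, the Burgers term and the noise all have the form
$I^{\alpha\theta}v$, where $I^\rho$ is the fractional integral and
$0<\theta\le1$. Such a term produces a solution with $2\theta$ more derivatives
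than $v$. So one deterministic estimate treats all three (Lemma \ref{linear}).
\item The time regularity of a dyadic block can be read directly from the
integral form of the equation.
\end{enumerate}

The individual devices are known. We keep from \cite{Han} the truncation, the
subtraction of a linear stochastic part, and the cancellation of the Burgers term
after mollification; this scheme goes back to \cite{DDT,Gy,GN}. The accretivity
of $\partial_t^\alpha$ is classical \cite{CP}, and a weighted Hilbert space form
of it is applied to SPDEs in \cite{LRS}. Inequality \eqref{danchin} and its use
on dyadic blocks are due to Danchin and Planchon \cite{Da,Pl}. Lemma \ref{comm}
is Friedrichs' commutator argument, Lemma \ref{frac}(ii) is the usual splitting
of real interpolation, and Lemma \ref{noise}(i) is the factorization method of
\cite{DKZ}. Deterministic time fractional equations with coefficients measurable
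in time were solved in $L_p$ by Dong and Kim \cite{DK}. The work closest to our
linear step is that of Choi and Ryu \cite{CR}, who solve such equations in
H\"older--Zygmund spaces by a frequency localized maximum principle and the
method of continuity. Our contribution is to combine these devices, through (a)
and (b), into a complete proof for \eqref{main}.

Section \ref{sec:prelim} sets up the tools and states an embedding theorem.
Section \ref{sec:results} contains the results, and Section \ref{sec:proof}
their proofs. The embedding theorem is proved in Section \ref{sec:embed}.

As for notation, repeated indices $i,j$ are summed over $1,\dots,d$, and
$D_i=\partial/\partial x^i$. For $G=(G^0,\dots,G^d)$ we write
$\cD G:=G^0+D_iG^i$. We put $L_r=L_r(\bR^d)$ and
$H_r^\kappa=(1-\Delta)^{-\kappa/2}L_r$. The spaces of bounded continuous and of
H\"older functions are $C_b$ and $C^\kappa$. The \emph{spectrum} of a function is
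the support of its Fourier transform in $x$. Constants $N$ may depend on the
exponents, on $d$ and $T$, and on the bound $K$ for the coefficients. They never
depend on $\omega$, $\tau$, $\lambda$, $n$ or $m$.

\section{Preliminaries}\label{sec:prelim}

Let $(\Omega,\cF,\{\cF_t\},P)$ satisfy the usual conditions, and let $\cP$ be the
predictable $\sigma$-field. We write $W_t=\sum_k\eta^kB_t^k$, where
$\eta=(\eta^k)$ is an orthonormal basis of $L_2$ and the $B^k$ are independent
Wiener processes. The letter $\tau$ denotes a stopping time bounded by a constant
$T$. Let $\bH_p^\kappa(\tau)$ be the space of predictable $H_p^\kappa$-valued
processes with $\bE\int_0^\tau\|v\|^p_{H_p^\kappa}dt<\infty$, and let
$\bH_p^\kappa(\tau,l_2)$ be its $l_2$-valued analogue. Put $\bL_p=\bH_p^0$ and
$U_p^\gamma=L_p(\Omega,\cF_0;H_p^\gamma)$.

All functions of time are extended by zero to $t<0$. For a parameter
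$\lambda\ge1$ we use the norms
$$
[v]_{q,r}:=\|e^{-\lambda t}v\|_{L_q((0,\tau);L_r)},\qquad [v]_q:=[v]_{q,p},
\qquad \|v\|:=\big(\bE[v]_p^p\big)^{1/p}.
$$
The first two are taken for fixed $\omega$, and the third is an equivalent norm
on $\bL_p(\tau)$. Convolution in time with a kernel supported in $[0,\infty)$
preserves predictability. It obeys Young's inequality in these norms, uniformly
in $\lambda$.

For $\rho,s,\ell>0$ define
\begin{gather*}
e_\rho(t):=\frac{t^{\rho-1}}{\Gamma(\rho)}1_{t>0},\qquad I^\rho v:=e_\rho*v,\\
\delta_sv:=v-v(\cdot-s),\qquad A_\ell v:=\frac1\ell\int_0^\ell v(\cdot-s)\,ds.
\end{gather*}
Then $e_\rho*e_{\rho'}=e_{\rho+\rho'}$, and
\begin{equation}\label{average}
y=A_\ell y+\frac1\ell\int_0^\ell\delta_sy\,ds,\qquad
A_\ell y=\ell^{-1}\delta_\ell I^1y .
\end{equation}

\begin{lemma}\label{frac}
Let $\rho,\theta\in(0,1)$ and $q\in[p,\infty]$.
\begin{enumerate}[(i)]
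\item We have $[\delta_sI^\rho v]_q\le Ns^\rho[v]_q$ and
$[\delta_sI^{\rho+1/p}v]_\infty\le Ns^\rho[v]_p$. If $[v]_p<\infty$, then
$I^{\rho+1/p}v$ is a continuous $L_p$-valued function on $(-\infty,\tau]$.
\item For every $\Lambda>0$ there are time convolutions $z,f$ of $v$, with
nonrandom kernels supported in $[0,\infty)$, such that
$$
I^{\alpha\theta}v=z+I^\alpha f,\qquad
[z]_q+\Lambda^{-1}[f]_q\le N(\alpha,\theta)\Lambda^{-\theta}[v]_q .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By scaling, the $L_1(\bR)$-norm of $\delta_se_\rho$ and the
$L_{p/(p-1)}(\bR)$-norm of $\delta_se_{\rho+1/p}$ are multiples of $s^\rho$. The
integrals converge locally because $\rho>0$, and at infinity because $\rho<1$.
Apply the inequalities of Young and H\"older.

(ii) Use \eqref{average} with $y=I^{\alpha\theta}v$ and
$\ell=\Lambda^{-1/\alpha}$. It gives the decomposition with
$z=\ell^{-1}\int_0^\ell\delta_sI^{\alpha\theta}v\,ds$ and
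$f=\ell^{-1}\delta_\ell I^{1-\alpha+\alpha\theta}v$. Both are estimated by (i).
\end{proof}

Let $P_nv=\varphi_n*v$, $n\ge0$, be the usual dyadic blocks in $x$. Thus
$\sum_nP_n$ is the identity, and $\varphi_n$ is a real Schwartz function with
spectrum in $\cC_n$. Here $\cC_0=\{|\xi|\le2\}$, while for $n\geq1$ we have
$\cC_n=\{2^{n-1}\le|\xi|\le2^{n+1}\}$ and
$\varphi_n=2^{(n-1)d}\varphi_1(2^{n-1}\cdot)$. Note that $P_lP_n=0$ if
$|l-n|\ge2$. The next facts are standard; see \cite[Chapter 2]{BCD}. The first two
are just Young's inequality for the corresponding kernels.

\begin{lemma}\label{LP}
Let $1<r<\infty$ and $\kappa\in\bR$.
\begin{enumerate}[(i)]
\item If $v\in L_r$ has spectrum in $\cC_n$, then
$\|Dv\|_{L_r}\le N2^n\|v\|_{L_r}$ and $\|v\|_{L_\infty}\le N2^{nd/r}\|v\|_{L_r}$.
Moreover $v=\cD V$, where $V$ is linear in $v$,
$\|V\|_{L_r}\le N2^{-n}\|v\|_{L_r}$, and $V^0=0$ if $n\ge1$.
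\item For real-valued or $l_2$-valued $v$,
$$
N^{-1}\sup_n2^{n\kappa}\|P_nv\|_{L_r}\le\|v\|_{H_r^\kappa}
\le N\sum_n2^{n\kappa}\|P_nv\|_{L_r}.
$$
\item If $0<\kappa<1$, then
$|v|_{C^\kappa}\le N\sup_n2^{n(\kappa+d/r)}\|P_nv\|_{L_r}$.
\end{enumerate}
\end{lemma}

For $g\in\bL_p(\tau,l_2)$, extended by zero after $\tau$, and
$0\le\rho<\rho_*$, let $Z_\rho g$ be a predictable version of
$$
Z_\rho g(t,x):=\sum_k\int_0^te_{1+\alpha-\beta-\rho}(t-s)\,g^k(s,x)\,dB_s^k .
$$
The operator $Z_\rho$ commutes with convolutions in $x$, and extends to
$\bH_p^\kappa(\tau,l_2)$ through $(1-\Delta)^{\kappa/2}$. By the stochastic Fubini
theorem, $Z_0g$ is the term written $I_t^{\alpha-\beta}\sum_k\int_0^tg^kdB_s^k$ in
\cite{Han}. The following lemma contains all the stochastic calculus that we use.

\begin{lemma}\label{noise}
\begin{enumerate}[(i)]
\item If $g\in\bL_p(\tau,l_2)$ and $0\le\rho<\rho'<\rho_*$, then
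$\|Z_\rho g\|\le N\|g\|$ and $Z_\rho g=I^{\rho'-\rho}Z_{\rho'}g$.
\item If $g\in\bL_p(\tau)$ is real-valued, then
$\|P_n(g\eta)\|\le N2^{nd/2}\|g\|$. Hence $g\mapsto g\eta$ is bounded from
$\bL_p(\tau)$ to $\bH_p^{\gamma-2+c_0}(\tau,l_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Burkholder--Davis--Gundy inequality, for fixed $(t,x)$, gives
$$
\bE|e^{-\lambda t}Z_\rho g(t,x)|^p\le N\bE\Big(\int_0^t
(t-s)^{2(\alpha-\beta-\rho)}|e^{-\lambda s}g(s,x)|_{l_2}^2\,ds\Big)^{p/2}.
$$
The kernel is integrable on $(0,T)$, so we integrate in $(t,x)$ and use Young's
inequality. The identity follows from the stochastic Fubini theorem and the
semigroup property of $e_\rho$.

(ii) Parseval's identity gives $|P_n(g\eta)|_{l_2}^2=\varphi_n^2*g^2$, and
$\|\varphi_n^2\|_{L_1}\le N2^{nd}$. Use Young's inequality, and then Lemma
\ref{LP}(ii) with $\gamma-2+c_0+d/2<0$.
\end{proof}

The solution spaces are those of \cite[Definition 2.13]{Han}.

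\begin{definition}
A process $u\in\bH_p^\gamma(\tau)$ belongs to $\cH_p^\gamma(\tau)$ if there are
$u_0\in U_p^\gamma$, $f\in\bH_p^{\gamma-2}(\tau)$ and
$g\in\bH_p^{\gamma-2+c_0}(\tau,l_2)$ such that
\begin{equation}\label{repr}
u=u_0+I^\alpha f+Z_0g
\end{equation}
as distributions in $x$, for almost all $(\omega,t)$ with $t\le\tau$. It belongs to
$\cH_{p,loc}^\gamma$ if $u\in\cH_p^\gamma(\tau_n)$ for some bounded stopping times
$\tau_n\uparrow\infty$.
\end{definition}

\begin{theorem}\label{embed}
Let $u\in\cH_p^\gamma(\tau)$ satisfy \eqref{repr}, and let $M$ be the sum of the
norms of $u,u_0,f,g$ in the four spaces above. Then $u$ has a version with paths in
$C([0,\tau];L_p\cap C_b)$, and
$$
\bE\sup_{t\le\tau}\|u(t)\|^p_{L_p\cap L_\infty}\le NM^p .
$$
\end{theorem}

We always work with this version. The proof, in Section \ref{sec:embed}, uses only
the three lemmas above.

\section{Main Results}\label{sec:results}

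The hypotheses on the coefficients are the same as in \cite{Han}.

\begin{assumption}\label{coef}
The functions $a^{ij},b^i,c,\bar b^i$ are $\cP\times\cB(\bR^d)$-measurable, and
$\bar b^i$ does not depend on $x^i$. For all $(\omega,t)$, their
$W_\infty^2(\bR^d)$-norms are at most $K$, and
$a^{ij}\xi^i\xi^j\ge K^{-1}|\xi|^2$ for all $x,\xi\in\bR^d$.
\end{assumption}

\begin{assumption}[$p$]\label{sig}
The function $\sigma(t,x,u)$ is $\cP\times\cB(\bR^d)\times\cB(\bR)$-measurable and
$K$-Lipschitz in $u$. Moreover $|\sigma(t,x,u)|\le|h(t,x)|$, where $h\in\bL_p(T)$
for every $T<\infty$.
\end{assumption}

As in \cite{Han}, the Burgers term is read in divergence form, so that
\eqref{main} means
\begin{equation}\label{eq}
u=u_0+I^\alpha\big(Lu+\tfrac12D_i(\bar b^iu^2)\big)+Z_0(\sigma(u)\eta).
\end{equation}

\begin{theorem}\label{thm}
Suppose that \eqref{param} and Assumptions \ref{coef} and \ref{sig} $(p)$ hold, and
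let $u_0\in U_p^\gamma$. Then \eqref{eq} has a unique solution
$u\in\cH_{p,loc}^\gamma$. Let
\begin{equation}\label{munu}
\begin{gathered}
\frac1{\alpha p}<\mu<
\frac{\big((\alpha(\nu+c_0/2)-\beta)\wedge\frac12\big)+\frac12}{\alpha},\\
\frac1{\alpha p}<\nu<\Big(\frac\gamma2-\frac d{2p}\Big)\wedge
\Big(1-\frac{c_0}2\Big),
\end{gathered}
\end{equation}
and
\begin{equation}\label{extra}
\alpha\mu-1/p\le\alpha\nu .
\end{equation}
Then for every bounded stopping time $\tau$, almost surely,
\begin{equation}\label{holder}
u\in C^{\alpha\mu-1/p}\big([0,\tau];C^{\gamma-2\nu-d/p}(\bR^d)\big).
\end{equation}
\end{theorem}

Condition \eqref{extra} cannot be weakened.

\begin{theorem}\label{sharp}
Suppose that \eqref{param} and \eqref{munu} hold and \eqref{extra} does not. Let
$L=\Delta$, $\bar b=0$, $\sigma=0$ and $\tau=1$. Then \eqref{holder} fails for some
nonrandom $u_0\in H_p^\gamma$.
\end{theorem}

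\begin{remark}
We compare these statements with \cite[Theorem 3.5]{Han}.
\begin{enumerate}[(i)]
\item That theorem also assumes $p=2^k$ and $p>d/(1-\gamma)$, which we do not
need. Its remaining conditions on $\alpha,\beta,\gamma,d,p$ are equivalent to
\eqref{param}.
\item It asserts \eqref{holder} under \eqref{munu} alone. If $\beta>1/2$, then
\eqref{munu} forces $\mu<\nu$, so \eqref{extra} is automatic. For $\beta\le1/2$ it
need not be. The discrepancy arises because \cite[Lemma 5.5(i),(ii)]{Han} requires
$\mu<\nu$ but is applied without this restriction.
\item Here is an explicit example. The values $d=1$, $\alpha=1/4$, $\beta=0$,
$\gamma=1/2$, $p=32$, $\nu=1/5$, $\mu=2$ satisfy all conditions of \cite{Han} and
give the time exponent $15/32$. Let $u_0\ne0$ be a Schwartz function with compact
spectrum. The solution of $\partial_t^\alpha u=\Delta u$ is
$$
u(t)=\sum_{k\ge0}e_{1+k\alpha}(t)\Delta^ku_0
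=u_0+\frac{t^{1/4}}{\Gamma(5/4)}\Delta u_0+O(t^{1/2}),
$$
so its time exponent is only $1/4$.
\end{enumerate}
\end{remark}

The independence of the solution from $p$ \cite[Theorem 3.9]{Han} comes with the
construction.

\begin{theorem}\label{inp}
If the hypotheses of Theorem \ref{thm} hold for $(p,\gamma)$ and for
$(p',\gamma')$, where $p'\ge p$, then the solution $u\in\cH^\gamma_{p,loc}$ belongs
to $\cH_{p',loc}^{\gamma'}$.
\end{theorem}

\begin{corollary}
Let $\gamma_*:=(2-c_0-d/2)\wedge1$. Suppose that Assumption \ref{coef} holds, and
that $u_0\in U_p^{\gamma_*}$ and Assumption \ref{sig} $(p)$ hold for all $p>2$. Then
for $T<\infty$ and small $\ep>0$, almost surely,
$$
\sup_x|u(\cdot,x)|_{C^{\alpha\gamma_*/2-\ep}([0,T])}
+\sup_{t\le T}|u(t,\cdot)|_{C^{\gamma_*-\ep}(\bR^d)}<\infty .
$$
\end{corollary}

\begin{proof}
Conditions \eqref{munu} and \eqref{extra} hold whenever
$\frac1{\alpha p}<\mu<\nu<\frac\gamma2-\frac d{2p}$. By Theorem \ref{inp} we may take
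$\gamma$ near $\gamma_*$ and $p$ large. Now choose $\mu$ and $\nu$ both near the right
endpoint, and then both near the left endpoint.
\end{proof}

For $\beta<1/2$, \cite[Corollary 3.10]{Han} claims a further gain of $1/2-\beta$ in
time. The explicit example above contradicts that claim as well.

\section{Proof of Theorems \ref{thm}, \ref{sharp} and \ref{inp}}\label{sec:proof}

In the first three lemmas $\omega$ is fixed. We begin with the energy inequality.

\begin{lemma}\label{energy}
Let $2<r<\infty$ and $r\le q\le\infty$, and let $F:\bR\to\bR$ be Lipschitz with
$F(0)=0$. Suppose that $w,Dw,f,G\in L_q((0,\tau);L_r)$ and
$$
w=I^\alpha f,\qquad f=D_i\big(a^{ij}D_jw+\bar b^iF(w)\big)+\cD G .
$$
Then
$$
\lambda^{\alpha/2}[w]_{q,r}\le N(d,r,K)[G]_{q,r}.
$$
If $w$ has spectrum in $\cC_n$, then $\lambda^{\alpha/2}$ can be replaced by
$\lambda^{\alpha/2}+2^n$.
\end{lemma}

\begin{proof}
The constant does not depend on $q$, so it suffices to treat $q<\infty$. Write
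$[\,\cdot\,]=[\,\cdot\,]_{q,r}$ and
$$
\langle v\rangle:=\int_0^\tau e^{-q\lambda t}\|w\|_{L_r}^{q-r}
\int_{\bR^d}v\,|w|^{r-2}w\,dx\,dt .
$$

\emph{Step 1 (time).} We have $\langle w\rangle=[w]^q$, and
$|\langle v\rangle|\le[v][w]^{q-1}$ by H\"older's inequality. Since
$[w(\cdot-s)]\le e^{-\lambda s}[w]$, it follows that
$\langle\delta_sw\rangle\ge(1-e^{-\lambda s})[w]^q$. If $w$ is smooth in
$t\in(-\infty,\tau]$, an integration by parts gives Marchaud's formula
$$
f=I^{1-\alpha}\partial_tw
=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\delta_sw\,\frac{ds}{s^{1+\alpha}} .
$$
Therefore
\begin{equation}\label{accretive}
\langle f\rangle\ge[w]^q\,\frac{\alpha}{\Gamma(1-\alpha)}
\int_0^\infty\frac{1-e^{-\lambda s}}{s^{1+\alpha}}\,ds=\lambda^\alpha[w]^q .
\end{equation}
In general, mollify $w$ and $f$ in time with a kernel supported in $(0,\infty)$.
This preserves $w=I^\alpha f$, and both sides of \eqref{accretive} are continuous
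in $w,f\in L_q((0,\tau);L_r)$. So \eqref{accretive} still holds.

\emph{Step 2 (space).} Fix $t$, and put $J^2:=\int|w|^{r-2}|Dw|^2dx$ and
$\Phi(\xi):=\int_0^\xi|\zeta|^{r-2}F(\zeta)\,d\zeta$. Multiply $f$ by $|w|^{r-2}w$ and
integrate by parts. The term with $F$ becomes $-(r-1)\int\bar b^iD_i\Phi(w)\,dx$. It
vanishes, because $\Phi(w)\in W_1^1(\bR^d)$ and $\bar b^i$ does not depend on $x^i$.
Hence
\begin{align*}
\int f|w|^{r-2}w\,dx
&\le-\frac{r-1}KJ^2+(r-1)J\|G\|_{L_r}\|w\|_{L_r}^{r/2-1}
+\|G\|_{L_r}\|w\|_{L_r}^{r-1}\\
&\le-\frac{r-1}{2K}J^2+N\|G\|_{L_r}^2\|w\|_{L_r}^{r-2}
+\|G\|_{L_r}\|w\|_{L_r}^{r-1}.
\end{align*}
Insert this in \eqref{accretive} and use H\"older's inequality in $t$. We get
\begin{equation}\label{quadratic}
\lambda^\alpha[w]^2\le N[G]^2+[G][w],
\end{equation}
which proves the first claim, as $\lambda\ge1$. It also proves the second claim for
$n=0$.

If $w$ has spectrum in $\cC_n$ with $n\ge1$, write $w=D_iV^i$ as in Lemma
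\ref{LP}(i). Then
$$
\|w\|_{L_r}^r=-(r-1)\int V^i|w|^{r-2}D_iw\,dx\le N2^{-n}J\|w\|_{L_r}^{r/2},
$$
that is,
\begin{equation}\label{danchin}
J^2\ge N^{-1}4^n\|w\|_{L_r}^r .
\end{equation}
Keeping the term $J^2$, we obtain \eqref{quadratic} with
$\lambda^\alpha+N^{-1}4^n$ in place of $\lambda^\alpha$.
\end{proof}

\begin{lemma}\label{comm}
Let $P^\ep$ be convolution with $\psi_\ep=\ep^{-d}\psi(\cdot/\ep)$, where
$\psi\in\{\varphi_0,\varphi_1\}$ and $\ep>0$. For $u\in L_r$, $1<r<\infty$, we have
\begin{equation}\label{friedrichs}
P^\ep Lu=D_i(a^{ij}D_jP^\ep u)+\cD R,\qquad\|R\|_{L_r}\le N(d,K)\|u\|_{L_r}.
\end{equation}
This applies in particular to $P_n$, and
\begin{equation}\label{Lbound}
\|P_nLu\|_{L_r}\le N4^n\|P_nu\|_{L_r}+N2^n\|u\|_{L_r}.
\end{equation}
\end{lemma}

\begin{proof}
By Assumption \ref{coef}, $Lu=D_iD_j(a^{ij}u)+D_i(\hat b^iu)+\hat cu$ with bounded
$\hat b^i$ and $\hat c$. So the identity holds with $R^0=P^\ep(\hat cu)$ and
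$$
R^i(x)=P^\ep(\hat b^iu)(x)
+\int D_j\psi_\ep(x-y)\big(a^{ij}(y)-a^{ij}(x)\big)u(y)\,dy .
$$
The bound on $R$ follows because $a^{ij}$ is Lipschitz and
$\int|x||D\psi_\ep(x)|\,dx$ does not depend on $\ep$. For \eqref{Lbound}, apply
$\sum_{|l-n|\le1}P_l$ to the identity for $P_n$, and use Lemma \ref{LP}(i).
\end{proof}

From now on,
$$
\Lambda_n:=2^n(2^n+\lambda^{\alpha/2}).
$$
Note that $4^n\le\Lambda_n\le\Lambda_{n+1}\le4\Lambda_n$. By dominated convergence,
\begin{equation}\label{small}
\lim_{\lambda\to\infty}\sum_n2^{n(\gamma+\kappa)}\Lambda_n^{-\theta}=0
\qquad\text{if }\theta>0\text{ and }\gamma+\kappa<2\theta .
\end{equation}

\begin{lemma}\label{block}
Let $q\in[p,\infty]$ and $u,z,f\in L_q((0,\tau);L_p)$. Suppose that $z$ and $f$ have
spectrum in $\cC_n$, and that $P_nu=z+I^\alpha(P_nLu+f)$. Then
$$
[P_nu]_q\le N\big([z]_q+\Lambda_n^{-1}[f]_q+2^n\Lambda_n^{-1}[u]_q\big).
$$
\end{lemma}

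\begin{proof}
Put $w=P_nu-z$. By \eqref{friedrichs} and Lemma \ref{LP}(i),
$$
P_nLu+f=D_i(a^{ij}D_jw)+\cD G,\qquad
[G]_q\le N\big(2^n[z]_q+2^{-n}[f]_q+[u]_q\big).
$$
Lemma \ref{energy} with $F=0$ and $r=p$ gives
$[w]_q\le N2^n\Lambda_n^{-1}[G]_q$.
\end{proof}

We can now solve the linear equation.

\begin{lemma}\label{linear}
For $u_0\in U_p^\gamma$ and $G^1,\dots,G^d,g\in\bL_p(\tau)$, the equation
\begin{equation}\label{lineq}
u=u_0+I^\alpha(Lu+D_iG^i)+Z_0(g\eta)
\end{equation}
has a unique solution $u\in\bL_p(\tau)$. It belongs to $\cH_p^\gamma(\tau)$, and
\begin{equation}\label{supbound}
\bE\sup_{t\le\tau}\|u(t)\|^p_{L_p\cap L_\infty}
\le N\big(\|u_0\|_{U_p^\gamma}+\|G\|_{\bL_p(\tau)}+\|g\|_{\bL_p(\tau)}\big)^p .
\end{equation}
Moreover, for all large $\lambda$,
\begin{equation}\label{contract}
\|u\|\le\ep(\lambda)\big(\|u_0\|_{U_p^\gamma}+\|G\|+\|g\|\big),
\end{equation}
where $\ep(\lambda)$ does not depend on the data and tends to $0$ as
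$\lambda\to\infty$.
\end{lemma}

\begin{proof}
For $0\le\theta\le1$, let $X_\theta$ be the Banach space of
$v\in\bH_p^{\gamma-2}(\tau)$ with
$$
\|v\|_{X_\theta}:=\sum_n2^{n\gamma}\Lambda_n^{-\theta}\|P_nv\|<\infty .
$$
It embeds in $\bH_p^{\gamma-2\theta}(\tau)$ by Lemma \ref{LP}(ii), and $\sum_nP_nv$
converges to $v$ in $X_\theta$. Clearly $\|v\|\le\|v\|_{X_0}$. By \eqref{Lbound} and
$\gamma<1$,
\begin{equation}\label{LX}
\|Lv\|_{X_1}\le N\|v\|_{X_0}.
\end{equation}

\emph{Step 1: the equation $u=I^\alpha(Lu+f)$ with $f\in X_1$.} If $u\in\bL_p(\tau)$
is a solution, Lemma \ref{block} with $q=p$ and $z=0$ gives
$$
\|u\|_{X_0}\le N\|f\|_{X_1}+N\|u\|\sum_n2^{n(\gamma+1)}\Lambda_n^{-1}<\infty .
$$
By \eqref{small} there is $\lambda_0$ such that the last term is absorbed for
$\lambda\ge\lambda_0$. For such $\lambda$,
\begin{equation}\label{apriori}
\|u\|_{X_0}\le N\|f\|_{X_1}.
\end{equation}
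This proves uniqueness, also for \eqref{lineq}.

For existence we use the method of continuity. The operators
$L_\zeta=\Delta+\zeta(L-\Delta)$, $0\le\zeta\le1$, satisfy Assumption \ref{coef}
with a common constant. So we may assume that \eqref{LX} and \eqref{apriori} hold for
all of them. If $\zeta=0$ and $f$ has bounded spectrum, then
$u=\sum_{k\ge0}I^{\alpha(k+1)}\Delta^kf$ is a solution. The series converges because
$\Delta$ is bounded on $L_p$-functions with spectrum in a fixed ball, and $I^\rho$
has norm at most $T^\rho/\Gamma(1+\rho)$. By density and \eqref{apriori}, the equation
with $\zeta=0$ is solvable for every $f\in X_1$. If the solution operator
$\mathcal R_\zeta:X_1\to X_0$ exists, then
$$
u\mapsto\mathcal R_\zeta\big(f+(\zeta'-\zeta)(L-\Delta)u\big)
$$
is a contraction of $X_0$ when $|\zeta'-\zeta|$ is below a fixed positive number. Its
fixed point solves the equation for $L_{\zeta'}$. We reach $\zeta=1$ in finitely many
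steps.

\emph{Step 2: the equation $u=I^\alpha Lu+I^{\alpha\theta}v$ with $v\in X_\theta$,
$0<\theta\le1$.} We claim that it has a solution with
$\|u\|_{X_0}\le N\|v\|_{X_\theta}$. For $\theta=1$ this is Step 1. For $\theta<1$,
Lemma \ref{frac}(ii) with $\Lambda=\Lambda_n$ gives
$I^{\alpha\theta}P_nv=z_n+I^\alpha f_n$. Only the blocks $P_l$ with $|l-n|\le1$ act
nontrivially on $z_n$ and $f_n$, so
$$
\|z_n\|_{X_0}+\|f_n\|_{X_1}\le N2^{n\gamma}\Lambda_n^{-\theta}\|P_nv\|.
$$
Summing over $n$, we get $I^{\alpha\theta}v=z+I^\alpha f$ with
$\|z\|_{X_0}+\|f\|_{X_1}\le N\|v\|_{X_\theta}$. Take $u=z+\mathcal R_1(Lz+f)$.

\emph{Step 3: the data.} Each free term of \eqref{lineq} equals $I^{\alpha\theta}v$,
with $\theta$ and $v$ as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{term}&\theta&v&\kappa\\ \hline
u_0&1/(2\alpha p)&e_{1-\alpha\theta}(t)\,u_0&-\gamma\\
I^\alpha D_iG^i&1&D_iG^i&1\\
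Z_0(g\eta)&\gamma+d/2<2\theta<2-c_0&Z_{\alpha\theta}(g\eta)&d/2
\end{array}
$$
In each row $\gamma+\kappa<2\theta$ and
$\|P_nv\|\le N2^{n\kappa}(\|u_0\|_{U_p^\gamma}+\|G\|+\|g\|)$. The latter follows from
Lemmas \ref{LP} and \ref{noise}, since $e_{1-\alpha\theta}\in L_p(0,T)$ in the first
row and $\alpha\theta<\rho_*$ in the third. Step 2 and \eqref{small} now give a
solution $u\in X_0$ of \eqref{lineq}, and \eqref{contract} holds even with
$\|u\|_{X_0}$ on the left.

Finally, fix $\lambda=\lambda_0$. The data bound $u$ in $X_0$ and $Lu+D_iG^i$ in $X_1$.
With Lemma \ref{noise}(ii) this shows that $u\in\cH_p^\gamma(\tau)$, and Theorem
\ref{embed} gives \eqref{supbound}.
\end{proof}

For $m\in\bN$ put $F_m(\xi):=\frac12(|\xi|\wedge m)^2$, and consider the truncated
equation
\begin{equation}\label{trunc}
u=u_0+I^\alpha\big(Lu+D_i(\bar b^iF_m(u))\big)+Z_0(\sigma(u)\eta).
\end{equation}

\begin{lemma}\label{local}
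Equation \eqref{trunc} has a unique solution $u_m\in\bL_p(\tau)$, and
$u_m\in\cH_p^\gamma(\tau)$.
\end{lemma}

\begin{proof}
Map $v\in\bL_p(\tau)$ to the solution of \eqref{lineq} with $G^i=\bar b^iF_m(v)$ and
$g=\sigma(v)$. Since $F_m$ and $\sigma$ are Lipschitz, \eqref{contract} shows that
this map is a contraction for $\|\cdot\|$ when $\lambda$ is large. Its range lies in
$\cH_p^\gamma(\tau)$.
\end{proof}

By uniqueness, $u_m$ is defined consistently for all $t\ge0$. A second use of the
energy inequality bounds it independently of $m$.

\begin{lemma}\label{tight}
For $T<\infty$ and $Q=[0,T]\times\bR^d$,
$$
\lim_{R\to\infty}\sup_mP\Big(\sup_Q|u_m|\ge R\Big)=0 .
$$
\end{lemma}

\begin{proof}
Take $\tau=T$. Let $v$ solve \eqref{lineq} with $G=0$ and $g=\sigma(u_m)$, and put
$$
S:=\sup_{t\le T}\|v(t)\|_{L_p\cap L_\infty},\qquad w:=u_m-v .
$$
Since $|g|\le|h|$, \eqref{supbound} bounds $\bE S^p$ independently of $m$. Fix
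$\omega$ outside a null set. Then $v,w\in L_p(Q)\cap L_\infty(Q)$ and
\begin{equation}\label{weq}
w=I^\alpha\big(Lw+D_i(\bar b^iF_m(u_m))\big).
\end{equation}

Write $[\,\cdot\,]=[\,\cdot\,]_{2p,2p}$. Apply to \eqref{weq} the approximate identity
$P^\ep$ of Lemma \ref{comm} with $\psi=\varphi_0$. Then $P^\ep w$ satisfies the
hypotheses of Lemma \ref{energy} with $q=r=2p$, $F=F_m$, $G^0=R^0$ and
$$
G^i=R^i+P^\ep\big(\bar b^iF_m(u_m)\big)-\bar b^iF_m(P^\ep w),\qquad[R]\le N[w].
$$
Let $\ep\downarrow0$ in the resulting estimate. Since $|F_m'(\xi)|\le|\xi|$, we have
$|F_m(w+v)-F_m(w)|\le S(|w|+|v|)$, and hence
$$
\lambda^{\alpha/2}[w]\le N[w]+N[F_m(w+v)-F_m(w)]\le N_1(1+S)\big([w]+[v]\big),
$$
where $N_1=N_1(d,p,K)\ge1$. This holds for every $\lambda\ge1$. The choice
$\lambda^{\alpha/2}=2N_1(1+S)$ gives $[w]\le[v]$, so
$$
\|u_m\|_{L_{2p}(Q)}\le2e^{\lambda T}[v]\le Ne^{\lambda T}S .
$$

With $\omega$ still fixed, \eqref{weq} is a nonrandom case of \eqref{lineq} in which
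$u_0=0$, $g=0$ and $|G^i|\le Ku_m^2$. Thus \eqref{supbound} gives
$\sup_Q|w|\le N\|u_m\|^2_{L_{2p}(Q)}$, and
$$
\sup_Q|u_m|\le S+NS^2\exp\big(N(1+S)^{2/\alpha}\big).
$$
Chebyshev's inequality for $S$ finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm}]
\emph{Step 1 (uniqueness).} Let $u\in\cH_p^\gamma(\tau)$ solve \eqref{eq} up to
$\tau$. By Theorem \ref{embed}, $\|u(t)\|_{L_\infty}$ is continuous on $[0,\tau]$. Up
to the first time that this norm is at least $m$, the process $u$ solves
\eqref{trunc}, so it equals $u_m$ by Lemma \ref{local}. Hence, almost surely, $u=u_m$
on $(0,\tau]$ for all large $m$. This determines $u$.

\emph{Step 2 (existence).} Let
$$
\tau_m:=\inf\{t\ge0:\|u_m(t)\|_{L_\infty}\ge m\}\wedge m .
$$
On $(0,\tau_m]$ we have $F_m(u_m)=F_{m+1}(u_m)=u_m^2/2$. So $u_m$ solves \eqref{eq}
there, and $u_{m+1}=u_m$ there by Lemma \ref{local}. In particular
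$\tau_m\le\tau_{m+1}$. Lemma \ref{tight} gives $P(\tau_m<T)\to0$ for every $T$, so
$\tau_m\uparrow\infty$ almost surely. Setting $u:=u_m$ on $[0,\tau_m]$ defines a
solution in $\cH_{p,loc}^\gamma$.

\emph{Step 3 (H\"older regularity).} By Step 2 it suffices to treat $u=u_m$ and
$\tau=T$. Take $\lambda=1$, so that $4^n\le\Lambda_n\le2\cdot4^n$, and put
$$
\bar\mu:=\mu-\frac1{\alpha p},\qquad\bar\gamma:=\gamma-2\nu+2\bar\mu .
$$
By \eqref{munu} and \eqref{extra}, $0<2\bar\mu<\bar\gamma\le\gamma$. By \eqref{param}
and \eqref{munu}, we also have $\bar\gamma+d/2<2$ and
\begin{align*}
\frac\alpha2\Big(\bar\gamma+\frac d2\Big)+\frac1p
&=\frac\alpha2\Big(\gamma+\frac d2\Big)+\alpha(\mu-\nu)\\
&<\alpha\Big(1-\frac{c_0}2\Big)+\frac{\alpha c_0}2-\beta+\frac12=\rho_* .
\end{align*}
So we can choose $\theta<1$ and $\rho$ with $2\theta>\bar\gamma+d/2$ and
$\alpha\theta+1/p<\rho<\rho_*$. Let $G^i=\bar b^iF_m(u)$, $g_n=P_n(\sigma(u)\eta)$ and
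$v_n=Z_{\alpha\theta}g_n$. The equation gives
\begin{equation}\label{yn}
y_n:=P_n(u-u_0)=I^\alpha P_n(Lu+D_iG^i)+I^{\alpha\theta}v_n .
\end{equation}

Since $v_n=I^{\rho-\alpha\theta}Z_\rho g_n$ and $\rho-\alpha\theta>1/p$, H\"older's
inequality and Lemma \ref{noise} yield $\bE[v_n]_\infty\le N2^{nd/2}\|h\|$. Hence
$\sum_n2^{n\bar\gamma}4^{-n\theta}[v_n]_\infty<\infty$ almost surely. Also
$[u]_\infty+[G]_\infty<\infty$ almost surely, by Theorem \ref{embed}. Fix such an
$\omega$ with $u_0\in H_p^\gamma$, and let $C$ denote finite constants that may depend
on $\omega$ and $m$, but not on $n$ or $s$.

Split $I^{\alpha\theta}v_n$ by Lemma \ref{frac}(ii) with $\Lambda=\Lambda_n$, and apply
Lemma \ref{block} with $q=\infty$ to \eqref{yn}. As $\bar\gamma\le\gamma<1$,
$$
[P_nu]_\infty\le N\big(\|P_nu_0\|_{L_p}+4^{-n\theta}[v_n]_\infty
+2^{-n}[G]_\infty+2^{-n}[u]_\infty\big)\le C2^{-n\bar\gamma}.
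$$
Thus $[y_n]_\infty\le C2^{-n\bar\gamma}$, and
$[P_n(Lu+D_iG^i)]_\infty\le C4^n2^{-n\bar\gamma}$ by \eqref{Lbound}. Now apply Lemma
\ref{frac}(i) to \eqref{yn}. Since $0<\bar\mu<\theta<1$,
\begin{align*}
[\delta_sy_n]_\infty
&\le C2^{-n\bar\gamma}\min\big\{1,\ 4^ns^\alpha+(4^ns^\alpha)^\theta\big\}\\
&\le C2^{-n\bar\gamma}(4^ns^\alpha)^{\bar\mu}
=C2^{-n(\gamma-2\nu)}s^{\alpha\mu-1/p}.
\end{align*}
The functions $y_n$ are continuous in $t$, so Lemma \ref{LP}(iii) gives
$$
|u(t)-u(t-s)|_{C^{\gamma-2\nu-d/p}}\le Cs^{\alpha\mu-1/p},\qquad0<s\le t\le T .
$$
Together with $u(0)=u_0\in H_p^\gamma\subset C^{\gamma-2\nu-d/p}$, this is
\eqref{holder}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
By \eqref{supbound}, the linear map $u_0\mapsto u$ is continuous from $H_p^\gamma$ to
$C([0,1];C_b)$. Suppose that \eqref{holder} holds for every $u_0\in H_p^\gamma$. By the
closed graph theorem, the norm of $u$ in that H\"older space is then at most
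$N\|u_0\|_{H_p^\gamma}$.

Let $U$ be the solution with a Schwartz initial datum $\phi\ne0$. Since
$\Delta\phi\ne0$, there is $t_0\in(0,1]$ with $U(t_0)\ne\phi$. The function
$U(t_0)-\phi$ lies in $L_p$, so it is not constant. For $n\in\bN$, the solution with
datum $\phi(n\,\cdot)$ is $U(n^{2/\alpha}t,nx)$. Comparing its values at the times $0$
and $t_0n^{-2/\alpha}$, we find
$$
n^{\frac2\alpha(\alpha\mu-1/p)}\,n^{\gamma-2\nu-d/p}
\le C\|\phi(n\,\cdot)\|_{H_p^\gamma}\le Cn^{\gamma-d/p},
$$
with $C$ independent of $n$. The last bound is interpolation between $L_p$ and
$H_p^1$. Letting $n\to\infty$ gives \eqref{extra}, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{inp}]
On $(0,\tau_m]$, the process $u$ solves \eqref{trunc} and $|u|\le m$. Hence
$u\in\bL_{p'}(\tau_m)$, and Lemma \ref{local} for $(p',\gamma')$ shows that
$u\in\cH_{p'}^{\gamma'}(\tau_m)$.
\end{proof}

\section{Proof of Theorem \ref{embed}}\label{sec:embed}

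Take $\lambda=1$. The condition on $p$ in \eqref{param} says that
$\gamma>\frac2{\alpha p}+\frac dp$. So there is $\theta<1-c_0/2$ with
$$
\gamma_1:=\gamma-2+c_0+2\theta>\frac2{\alpha p}+\frac dp .
$$
Then $\gamma_1<\gamma\wedge2\theta$, and therefore $1/p<\alpha\theta<\rho_*$. By
\eqref{repr} and Lemma \ref{noise}(i),
$$
y_n:=P_n(u-u_0)=I^\alpha P_nf+I^{\alpha\theta}v_n,\qquad
v_n:=Z_{\alpha\theta}P_ng .
$$
By Lemma \ref{frac}(i), the right side is a continuous $L_p$-valued version of $y_n$.
H\"older's inequality gives $[A_\ell y_n]_\infty\le\ell^{-1/p}[y_n]_p$. Using
\eqref{average} with $\ell=4^{-n/\alpha}$, and Lemma \ref{frac}(i), we obtain
$$
[y_n]_\infty\le N2^{2n/(\alpha p)}
\big([y_n]_p+4^{-n}[P_nf]_p+4^{-n\theta}[v_n]_p\big).
$$
By Lemmas \ref{LP}(ii) and \ref{noise}(i), the $L_p(\Omega)$-norm of the sum in
parentheses is at most $NM2^{-n\gamma_1}$. Hence, by Lemma \ref{LP}(i),
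$$
\sum_n\Big(\bE\sup_{t\le\tau}\|y_n(t)\|^p_{L_p\cap L_\infty}\Big)^{1/p}
\le NM\sum_n2^{n(\frac2{\alpha p}+\frac dp-\gamma_1)}\le NM .
$$
So $\sum_ny_n$ converges in $C([0,\tau];L_p\cap C_b)$ almost surely. Since
$H_p^\gamma$ embeds in $L_p\cap C_b$, the process $u_0+\sum_ny_n$ is the required
version of $u$. \qed

\end{document}
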